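\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{^{\mathsf t}}
\newcommand{\F}{\overline F_N}
\newcommand{\bx}{\overline x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal rates and sublinear ranks in matrix inference]{Optimal convergence rates and all sublinear ranks in low-rank matrix inference}
\author{Claude}
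\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourrat proved that the free energy of rank-$K$ matrix inference converges to the solution of a Hamilton--Jacobi equation, with error $O(1/\log N)$ in a local $L^1$ norm. Later work gave rates $N^{-1/14}$ and $N^{-1/5}$. We determine the optimal rates for every fixed rank and bounded prior. The $L^1$ error is of order $1/N$. The uniform error is $O(N^{-1/2})$, and this order is attained at first-order phase transitions. For centered bounded i.i.d.\ entries, we also show that the free energy per entry converges to the rank-one formula if and only if $K=o(N)$. This proves the sublinear-rank conjecture of Pourkamali--Barbier--Macris and Barbier--Ko--Rahman. The upper bounds all come from one Gaussian comparison inequality, built on the polar decomposition of the overlap.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
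We use the setting of \cite{Mou}. For matrices, $a\cdot b=\tr(a\T b)$, $|a|$ is the Frobenius norm, and $\|a\|$ is the operator norm. The symmetric and positive semidefinite $K\times K$ matrices are denoted by $S^K$ and $S^K_+$.

Let $P$ be a probability measure on $\R^K$ with bounded support. Let $\bx\in\R^{N\times K}$ have independent rows of law $P$, and write $P_N$ for its law. For $t\ge0$ and $h\in S^K_+$ we observe
\[
Y=\sqrt{t/N}\,\bx\,\bx\T+W,\qquad Y'=\bx\sqrt h+z,
\]
where $W$ and $z$ have independent standard Gaussian entries. With the overlap $R=x\T\bx/N$, set
\[
H_N(x)=\sqrt{\tfrac tN}\,W\cdot xx\T+tN|R|^2-\tfrac t{2N}|x\T x|^2+x\sqrt h\cdot Y'-\tfrac12|x\sqrt h|^2,
\]
\[
Z=\int e^{H_N}\,dP_N,\qquad \F(t,h)=\frac1N\E\log Z .
\]
The function $\psi=\F(0,\cdot)$ does not depend on $N$. Define
\begin{equation}\label{e.f}
f(t,h)=\sup_{q\in S^K_+}\Gamma(q),\qquad \Gamma(q)=\psi(h+2tq)-\frac t2|q|^2 .
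\end{equation}
By the Hopf--Lax formula in \cite[Section 2]{Mou}, $f$ is the weak solution of $\partial_tf=2|\nabla f|^2$ with $f(0,\cdot)=\psi$. Put $\cH_M=\{h\in S^K_+:|h|\le M\}$.

\subsection{Previous results}
\emph{Fixed rank.} The limit of the free energy was identified for every fixed $K$ by Lelarge and Miolane \cite{LM}. The main theorem of Mourrat \cite{Mou} is the estimate
\[
\sup_{t\le M}\int_{\cH_M}|\F-f|(t,h)\,dh\le \frac C{\log N}.
\]
Chen and Xia \cite{CX} replaced the right side by $CN^{-1/14}$. Reeves \cite{Ree} proved a uniform error bound of order $N^{-1/5}$ for the mutual information, in a more general model. To our knowledge this is the best rate known for general $K$.

More is known when $K=1$ and $h=0$. El Alaoui and Krzakala \cite{EK} obtained the rate $O(N^{-1/2}\log N)$. El Alaoui, Krzakala and Jordan \cite{EKJ} computed the exact $1/N$ correction away from phase transitions, either below the reconstruction threshold or for a non-symmetric prior.

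\emph{Growing rank.} Let $P=\mu^{\otimes K}$ with $\mu$ centered. For symmetric $\mu$, Pourkamali, Barbier and Macris \cite{PBM} predicted by the replica method that the rank-one formula holds for $K=\lfloor N^a\rfloor$, $a<1$, and asked whether it holds for all $K=o(N)$. Barbier, Ko and Rahman \cite{BKR} proved it for $K=o(\sqrt{\log N})$ and conjectured it for $K=o(N)$. Their theorem assumes that $\mu$ is bounded, that the finite-rank limits are analytic except at one common point, and a condition on the scalar MMSE. The analyticity assumption is also present in the recent paper \cite{MR}. The bounds of \cite{Ree} give a matrix-valued formula and are stated for $K=O(N^a)$, $a<1/20$. The full range $K=o(N)$ was known for rotationally invariant signals, by Husson and Ko \cite{HK}.

\subsection{New results}

\begin{theorem}[Optimal rates at fixed rank]\label{t.fixed}
Fix $K$, $P$ and $M\ge1$. There are constants $c,C>0$ such that \textup{(a)--(c)} hold for all $N\ge1$ and $t\in[0,M]$.
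\begin{enumerate}
\item[(a)] $\displaystyle\int_{\cH_M}|\F-f|(t,h)\,dh\le\frac CN$.
\item[(b)] $0\le(\F-f)(t,h)\le C/\sqrt N$ for every $h\in\cH_M$.
\item[(c)] If $P$ is not a point mass, then $(\F-f)(t,h)\ge ct/N$ for every $h\in\cH_M$.
\item[(d)] If $f(\cdot,h)$ is not differentiable at some $t>0$, then $\liminf_N\sqrt N(\F-f)(t,h)>0$. For $K=1$ and $h=0$, such a $t$ exists whenever $P$ is centered and finitely supported, with variance $1$ and Shannon entropy less than $1/4$ nats.
\end{enumerate}
\end{theorem}

Thus the rate in (a) is optimal for every non-degenerate prior and every $t>0$, and the rate in (b) cannot be improved in general.

We write $\psi_\mu$ and $f_\mu$ for the functions $\psi$ and $f$ of the rank-one model with prior $\mu$.

\begin{theorem}[All sublinear ranks]\label{t.growing}
Let $P$ be a product of $K$ centered probability measures on $[-D,D]$, with average variance $\rho$. There are $c,C>0$ depending only on $D$ and $M$ such that, for $1\le K\le N$, $t\le M$ and $\|h\|\le M$,
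\begin{equation}\label{e.growing}
c\,t\rho^2\,\frac KN\le\frac{(\F-f)(t,h)}K\le C\sqrt{\frac KN\log\frac{eN}K}.
\end{equation}
The lower bound also holds for $K>N$. If $P=\mu^{\otimes K}$ and $h$ is diagonal, then
\begin{equation}\label{e.rankone}
f(t,h)=\sum_{k=1}^Kf_\mu(t,h_{kk}).
\end{equation}
Consequently, for fixed $\mu$ with $\rho>0$, fixed $t>0$, and any sequence $K=K_N$, we have $\F(t,0)/K\to f_\mu(t,0)$ if and only if $K=o(N)$.
\end{theorem}

\begin{corollary}\label{c.info}
Let the entries of $\bx$ be i.i.d.\ with a centered law $\mu$ that has variance $\rho$ and a finite fourth moment. Let $\xi\sim\mu$ and $\zeta\sim\mathcal N(0,1)$ be independent. If $t>0$ and $K=o(N)$, then
\begin{equation}\label{e.info}
\frac{I(\bx;Y)}{NK}\longrightarrow\inf_{q\ge0}\Big\{\frac t2(\rho-q)^2+I\big(\xi;\sqrt{2tq}\,\xi+\zeta\big)\Big\}.
\end{equation}
If the minimizer $q_*$ is unique, then $\frac1{N^2K}\E\big|\bx\,\bx\T-\E[\bx\,\bx\T\mid Y]\big|^2\to\rho^2-q_*^2$.
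\end{corollary}

The matrix $(Y+Y\T)/\sqrt2$ is a sufficient statistic, and it is the spiked Wigner model of \cite{PBM,BKR} with signal-to-noise ratio $2t$. So these results prove the conjecture of \cite{BKR}, without its analyticity and MMSE hypotheses.

We do not determine the optimal rate when $K$ grows: the two sides of \eqref{e.growing} do not match. The ``only if'' statement is claimed for the free energy, not for the mutual information.

\subsection{Method}
We start from the rank-one argument of \cite{EK}. It fixes the overlap at a value $m$ and applies Guerra's interpolation with parameter $|m|$. Here $m$ is a non-symmetric matrix, and we use its polar decomposition. We do not discretize $m$. We treat it as an additional spin and apply Kahane's Gaussian comparison \cite{Kah} once, with an auxiliary field in the manner of \cite{ASS}. The orthogonal factor of $m$ then appears only through a likelihood ratio of mean one. What remains is an empirical process with i.i.d.\ summands. Concentration of the overlap is never used.

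\section{Preliminaries}

There are two settings. In setting (F), that of Theorem~\ref{t.fixed}, we choose $D$ so that $P$ is supported in $\{|u|\le D\}$, and constants may depend on $K,P,M$. In setting (G), that of Theorem~\ref{t.growing}, constants depend only on $D,M$. Let $\xi\sim P$ and $\Sigma=\E\,\xi\xi\T$. In both settings $\|\Sigma\|\le D^2$. The letter $\zeta$ denotes independent standard Gaussian noise, and $\Var V=\E|V-\E V|^2$.

Let $\la\cdot\ra$ be the Gibbs average for $Z^{-1}e^{H_N}dP_N$. This measure is the law of $\bx$ given $(Y,Y')$. Hence, if $x'$ is an independent replica, $(x,\bx)$ and $(x,x')$ have the same law under $\E\la\cdot\ra$ (the Nishimori identity). By Gaussian integration by parts, see \cite[Section 3]{Mou},
\begin{equation}\label{e.der}
\partial_t\F=\frac12\E\la|R|^2\ra=\frac1{2N^2}\E|\la xx\T\ra|^2,\qquad\nabla\F=\frac12\E\la R\ra .
\end{equation}
The right sides are continuous on $\R_+\times S_+^K$, so these formulas extend to the boundary. In particular,
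\[
\Theta(S):=2\nabla\psi(S)=\E\,\hat\xi\hat\xi\T,\qquad\text{where }\hat\xi=\E[\xi\mid\sqrt S\xi+\zeta].
\]
Two such observations with independent noises and parameters $S$ and $S'-S$ are equivalent to one with parameter $S'$. Conditional Jensen therefore gives
\begin{equation}\label{e.mono}
0\le\Theta(S)\le\Theta(S')\le\Sigma\qquad\text{for }0\le S\le S'.
\end{equation}
So $\psi$ is nonnegative, nondecreasing and Lipschitz, and $f\ge\psi\ge0$.

For $t>0$ the supremum in \eqref{e.f} is attained. We write $q_*$ for any maximizer. The derivative of $\Gamma$ at $q_*$ along the segment towards $\Theta(h+2tq_*)\in S^K_+$ equals $t|\Theta(h+2tq_*)-q_*|^2$. It cannot be positive, so
\begin{equation}\label{e.fp}
q_*=\Theta(h+2tq_*)\le\Sigma .
\end{equation}

Differentiating $s\mapsto\F(s,h_s)$ with $h_s=h+2(t-s)q_*$ and using \eqref{e.der} gives the well-known sum rule (cf.\ \cite{KXZ})
\begin{equation}\label{e.sum}
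(\F-f)(t,h)=\frac12\int_0^t\E\la|R-q_*|^2\ra_{s,h_s}\,ds\ \ge0 .
\end{equation}
Also, by $f\ge\psi$, \eqref{e.der} and Jensen's inequality,
\[
(\F-f)(t,h)\le\frac t{2N^2}\E|\bx\,\bx\T|^2\le\frac t2\Big(|\Sigma|^2+\frac{\E|\xi|^4}N\Big).
\]
If $tN<K$, the right side is at most $C/N$ in (F), and at most $D^4K^2/N$ in (G) with $K\le N$. \emph{In proving the upper bounds we therefore assume $tN\ge K$.}

\section{The comparison inequality}

Fix $t$ and $h$. Let $g\in\R^{N\times K}$ be a new standard Gaussian matrix. For $a\in\R^{K\times K}$, let $\P_a$ be the law of $(\sqrt{2t}\,\bx a+g,\,Y')$. Its density with respect to the standard Gaussian measure is
\[
p_a(y,y')=\int\exp\Big(\sqrt{2t}\,xa\cdot y-t|xa|^2+x\sqrt h\cdot y'-\tfrac12|x\sqrt h|^2\Big)\,dP_N(x).
\]
For $q\in S^K_+$ define
\[
\cY_q=(\sqrt{2t}\,\bx\sqrt q+g,\,Y'),\qquad X(q)=\log p_{\sqrt q}(\cY_q)-N\psi(h+2tq).
\]
With $S=h+2tq$ we have
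\begin{equation}\label{e.X}
p_{\sqrt q}(\cY_q)=\int\exp\Big(x\cdot\big(g\sqrt{2tq}+z\sqrt h\big)+xS\cdot\bx-\tfrac12xS\cdot x\Big)\,dP_N(x).
\end{equation}
The integral factorizes over rows, and $g\sqrt{2tq}+z\sqrt h$ has the law of $z\sqrt S$. Hence $X(q)$ is a sum of $N$ centered i.i.d.\ random variables.

Almost every $m\in\R^{K\times K}$ is invertible. It then has a unique polar decomposition $m=U_mq_m$, with $U_m$ orthogonal and $q_m=(m\T m)^{1/2}$. Put $a_m=U_m\sqrt{q_m}$, so that
\begin{equation}\label{e.polar}
a_m\T a_m=q_m,\qquad a_m\sqrt{q_m}=m,\qquad|q_m|=|m| .
\end{equation}
Define the likelihood ratio
\[
r(m)=\frac{p_{a_m}(\cY_{q_m})}{p_{\sqrt{q_m}}(\cY_{q_m})}.
\]
Since $\cY_q$ has law $\P_{\sqrt q}$, every measurable $\phi\ge0$ satisfies
\begin{equation}\label{e.lr}
\E\big[r(m)\phi(\cY_{q_m})\big]=\int\phi\,d\P_{a_m}.
\end{equation}
In particular $\E\,r(m)=1$.

Given $A\ge D^2$, set $B=A+3$ and
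\[
\cA=\{x\in\R^{N\times K}:\|x\|^2\le AN\},\qquad\cQ=\{q\in S^K_+:\|q\|\le B\},
\]
\[
\nu(dm)=(tN/\pi)^{K^2/2}\,\mathbf 1_{\{\|m\|\le B\}}\,dm .
\]
Note that $q_*\in\cQ$ by \eqref{e.fp}.

\begin{proposition}\label{p.main}
If $tN\ge K$, then
\begin{equation}\label{e.main}
\E\big[\mathbf 1_\cA(\bx)\log Z\big]\le2+\E\Big[\mathbf 1_\cA(\bx)\log\int e^{N\Gamma(q_m)+X(q_m)}\,r(m)\,\nu(dm)\Big].
\end{equation}
Consequently,
\begin{equation}\label{e.crude}
\E\big[\mathbf 1_\cA(\bx)\log Z\big]\le Nf(t,h)+\E\sup_{q\in\cQ}X(q)_++\frac{K^2}2\log\frac{2eB^2tN}K+3 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $P_N(\cA)>0$.

\emph{Step 1: restriction to $\cA$.} Let $Z_\cA=\int_\cA e^{H_N}dP_N$. The ratio $w=Z_\cA/Z$ equals $\P(\bx\in\cA\mid Y,Y')$. Hence
\[
\E\big[\mathbf 1_\cA(\bx)\log(Z/Z_\cA)\big]=\E[-w\log w]\le1 .
\]

\emph{Step 2: introducing $m$.} Let $W'$ be a new $K\times K$ standard Gaussian matrix. We have $\E\|W'\|\le2\sqrt K$ \cite[Theorem 7.3.1]{Ver}. If $x,\bx\in\cA$, then $\|R\|\le A$. For such a fixed $R$, Markov's inequality gives
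\[
\int e^{-tN|m-R|^2}\nu(dm)=\P\Big(\Big\|R+\frac{W'}{\sqrt{2tN}}\Big\|\le B\Big)\ge\P\big(\|W'\|\le3\sqrt{2K}\big)\ge\frac12 .
\]
So, when $\bx\in\cA$,
\begin{equation}\label{e.hs}
Z_\cA\le2\int_\cA\int e^{H_N(x)-tN|m-R|^2}\,\nu(dm)\,dP_N(x).
\end{equation}

\emph{Step 3: Gaussian comparison.} Condition on $\bx\in\cA$ and $z$, and let $\E'$ denote expectation over $W,W',g$. On pairs $\sigma=(x,m)$, consider the finite measure
\[
\kappa(d\sigma)=\mathbf 1_\cA(x)\exp\Big(x\sqrt h\cdot Y'-\tfrac12|x\sqrt h|^2+2tN\,m\cdot R-\tfrac{tN}2|m|^2\Big)\,dP_N(x)\,\nu(dm)
\]
and the independent centered Gaussian fields
\[
G_1(\sigma)=\sqrt{t/N}\,W\cdot xx\T+\sqrt{tN}\,W'\cdot q_m,\qquad G_0(\sigma)=\sqrt{2t}\,g\cdot xa_m .
\]
By \eqref{e.polar}, $q_m\cdot q_{m'}=|a_ma_{m'}\T|^2$. The covariance of $G_1$ minus that of $G_0$ is therefore
\begin{align*}
\Delta(\sigma,\sigma')&=\tfrac tN|x\T x'|^2+tN\,q_m\cdot q_{m'}-2t\,(x\T x')\cdot(a_ma_{m'}\T)\\
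&=\tfrac tN\big|x\T x'-Na_ma_{m'}\T\big|^2\ \ge0 .
\end{align*}
Let $G_s=\sqrt s\,G_1+\sqrt{1-s}\,G_0$ and
\[
\phi(s)=\E'\log\int\exp\big(G_s-\tfrac12\E'G_s^2\big)\,d\kappa .
\]
The fields are linear in finitely many Gaussian variables, with coefficients bounded $\kappa$-almost everywhere. We may thus differentiate and integrate by parts. The diagonal terms cancel, leaving $\phi'(s)=-\frac12\E'\la\Delta(\sigma,\sigma')\ra_s$, where $\sigma,\sigma'$ are independent samples from the corresponding Gibbs measure. Hence $\phi(1)\le\phi(0)$.

\emph{Step 4: the endpoints.} Since $|q_m|=|m|$,
\[
\phi(1)=\E'\log\int_\cA\int e^{H_N(x)-tN|m-R|^2+\sqrt{tN}\,W'\cdot q_m}\,\nu(dm)\,dP_N(x).
\]
The logarithm is a convex function of $W'$. By Jensen's inequality and \eqref{e.hs}, $\phi(1)\ge\E'\log Z_\cA-\log2$.

For the other endpoint, \eqref{e.polar} gives $xa_m\cdot\bx\sqrt{q_m}=N\,m\cdot R$. Dropping $\mathbf 1_\cA(x)$ from $\kappa$, we obtain
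\[
\phi(0)\le\E'\log\int e^{-\frac{tN}2|q_m|^2}p_{a_m}(\cY_{q_m})\,\nu(dm)=\E'\log\int e^{N\Gamma(q_m)+X(q_m)}r(m)\,\nu(dm).
\]
Together with Step 1, this proves \eqref{e.main}.

\emph{Step 5: proof of \eqref{e.crude}.} The logarithm on the right of \eqref{e.main} is at most
\[
Nf(t,h)+\sup_\cQ X_++\log\Big(1+\int r\,d\nu\Big).
\]
These terms are nonnegative, so we can drop the indicator. By Jensen's inequality and $\E\,r(m)=1$, the last term has mean at most $\log(1+\nu(\R^{K\times K}))$. The support of $\nu$ lies in a Euclidean ball of radius $B\sqrt K$, and a ball of radius $\ell$ in $\R^n$ has volume at most $(2\pi e\ell^2/n)^{n/2}$. Hence $\nu(\R^{K\times K})\le(2eB^2tN/K)^{K^2/2}$, and this bound is at least $1$.
\end{proof}

\section{Growing rank}

We work in setting (G).

\subsection{The upper bound in \eqref{e.growing}}
Let $\alpha=K/N\le1$. We use two standard facts.

(i) There is $A=A(D)\ge D^2$ such that $\P(\bx\notin\cA)\le2e^{-N}$ \cite[Theorem 4.4.5]{Ver}.

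(ii) If $V$ is a convex $L$-Lipschitz function of $(\bx,g,z)$, then $\E e^{\theta(V-\E V)}\le e^{C\theta^2L^2}$ for all $\theta\in\R$. This follows by applying Gaussian concentration given $\bx$, and then Talagrand's inequality to the convex Lipschitz function $\E[V\mid\bx]$ \cite[Theorems 5.2.2 and 5.2.16]{Ver}.

On the support of $P_N$ we have $|x|\le D\sqrt{NK}$. By Jensen's inequality,
\[
\E[\log Z\mid\bx]\le\log\int e^{tN|R|^2+Nh\cdot R}\,dP_N\le CN^3 .
\]
So (i) gives $\E[\mathbf 1_{\cA^c}(\bx)\log Z]\le C$.

For $q\in\cQ$, the exponent in \eqref{e.X} is affine in $(\bx,g,z)$. Its gradient $(xS,\,x\sqrt{2tq},\,x\sqrt h)$ has norm at most $C\sqrt{NK}$. Thus $X(q)$ is convex and $C\sqrt{NK}$-Lipschitz in these variables, and by (ii),
\begin{equation}\label{e.subg}
\E e^{\theta X(q)}\le e^{C\theta^2NK}.
\end{equation}
If $q,q'\in\cQ$ and $\|\sqrt q-\sqrt{q'}\|\le\alpha$, then $\|q-q'\|\le2\sqrt B\alpha$. The corresponding exponents in \eqref{e.X} differ by at most $C\alpha(NK+\sqrt{NK}\,|g|)$. Therefore
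\[
|X(q)-X(q')|\le C\alpha\big(NK+\sqrt{NK}\,|g|\big),
\]
and the right side has mean at most $C\alpha NK$.

By comparison of volumes, $\{\sqrt q:q\in\cQ\}$ contains an $\alpha$-net for the operator norm with at most $(1+2\sqrt B/\alpha)^{K^2}$ points. The maximal inequality for variables satisfying \eqref{e.subg} now gives
\[
\E\sup_\cQ X_+\le C\alpha NK+C\sqrt{NK\cdot K^2\log(e/\alpha)}\le CNK\sqrt{\alpha\log(e/\alpha)} .
\]
The other error terms in \eqref{e.crude}, and the contribution of $\cA^c$, add up to at most $CNK\,\alpha\log(e/\alpha)$. Since $\alpha\log(e/\alpha)\le1$, dividing by $NK$ proves the upper bound. \qed

\subsection{Reduction to rank one}

\begin{lemma}\label{l.spec}
Let $P=\mu^{\otimes K}$ with $\mu$ centered. If $S\in S^K_+$ has eigenvalues $s_1,\dots,s_K$, then $\psi(S)\le\sum_k\psi_\mu(s_k)$. Equality holds if $S$ is diagonal.
\end{lemma}

\begin{proof}
For diagonal $S$ the model factorizes over coordinates, which gives equality. When $S=\tau I$, the coordinates of $\hat\xi$ are i.i.d.\ and centered, so $\Theta(\tau I)=2\psi_\mu'(\tau)I$.

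For general $S$, let $S_\tau$ be obtained by replacing each eigenvalue $s_k$ by $\min(s_k,\tau)$. The path $\tau\mapsto S_\tau$ is piecewise linear. Its derivative is the spectral projection $\Pi_\tau$ of $S$ onto $(\tau,\infty)$. Since $S_\tau\le\tau I$, \eqref{e.mono} gives
\[
\psi(S)=\frac12\int_0^\infty\Pi_\tau\cdot\Theta(S_\tau)\,d\tau\le\int_0^\infty\#\{k:s_k>\tau\}\,\psi_\mu'(\tau)\,d\tau=\sum_k\psi_\mu(s_k).\qedhere
\]
\end{proof}

We deduce \eqref{e.rankone}. The case $t=0$ is contained in the lemma, so let $t>0$ and $q\in S^K_+$. Let $(s_k)$ and $(h_k)$ be the eigenvalues of $h+2tq$ and $h$, in increasing order. Then $s_k\ge h_k$, and the Hoffman--Wielandt inequality gives $\sum_k(s_k-h_k)^2\le4t^2|q|^2$. Hence
\[
\Gamma(q)\le\sum_k\Big(\psi_\mu(s_k)-\frac{(s_k-h_k)^2}{8t}\Big)\le\sum_kf_\mu(t,h_k).
\]
For diagonal $h$, optimizing over diagonal $q$ gives the reverse inequality. \qed

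\subsection{Proof of Corollary~\ref{c.info}}
First let $\mu$ be bounded. Writing out the Gaussian densities gives
\[
I(\bx;Y)=\frac t{2N}\E|\bx\,\bx\T|^2-N\F(t,0),\qquad i(s):=I(\xi;\sqrt s\,\xi+\zeta)=\frac{\rho s}2-\psi_\mu(s).
\]
Also $\E|\bx\,\bx\T|^2=N^2K\rho^2+O(NK^2)$. By \eqref{e.sum}, \eqref{e.rankone} and the upper bound in \eqref{e.growing}, $I(\bx;Y)/(NK)$ tends to $t\rho^2/2-f_\mu(t,0)$. This is \eqref{e.info}.

For unbounded $\mu$ we truncate. For a square-integrable random vector $V$, write $\mathsf I(V)=I(V;V+\zeta)$. By the I-MMSE formula \cite{GSV}, $s\mapsto\mathsf I(\sqrt sV)$ is concave, with derivative equal to half the minimum mean-square error. In particular $\mathsf I(V)\le\frac12\Var V$.

Let $V,V'$ be jointly distributed and let $0<\ep\le\frac12$. We can realize $V+\zeta$ as the sum of $V'+\sqrt{1-\ep}\,\zeta_1$ and $V-V'+\sqrt\ep\,\zeta_2$, which are independent given $(V,V')$. Data processing and concavity give
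\begin{equation}\label{e.cont}
\mathsf I(V)\le\frac{\mathsf I(V')}{1-\ep}+\frac{\Var(V-V')}{2\ep}\le\mathsf I(V')+\ep\Var V'+\frac{\Var(V-V')}{2\ep}.
\end{equation}
Take $V=\sqrt{t/N}\,\bx\,\bx\T$. Let $V'$ be the same matrix after each entry of $\bx$ is truncated at level $n$ and recentered. The modified entries converge to the original ones in $L^4$. Since the columns are independent,
\[
\Var V+\Var V'\le C_\mu tNK,\qquad\Var(V-V')\le\eta_n tNK,
\]
where $\eta_n\to0$ depends only on $\mu$. Apply \eqref{e.cont} in both directions. It shows that truncation changes the left side of \eqref{e.info} by $o(1)$ as $n\to\infty$, uniformly in $N$ and $K$. The same holds for the right side, because the infimum may be restricted to $q\le\rho$. This proves \eqref{e.info}.

The limit can be written as
\[
\frac{t\rho^2}2+\inf_{s\ge0}\Big\{i(s)-\frac{\rho s}2+\frac{s^2}{8t}\Big\}.
\]
If the minimizer is unique, the envelope theorem shows that this is differentiable at $t$, with derivative $(\rho^2-q_*^2)/2$. Derivatives of concave functions converge at every point where their limit is differentiable. The I-MMSE formula then gives the last assertion. \qed

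\section{Fixed rank: upper bounds}

We work in setting (F) with $h\in\cH_M$ and $K/N\le t\le M$. We take $A=D^2$, so that $\bx\in\cA$ almost surely.

We may assume that $\Sigma$ is invertible. Indeed, $\F$ and $f$ depend on $h$ only through its compression to the linear span of the support of $P$, and they agree with the corresponding functions for the model on that span. Compression is an orthogonal projection of $S^K$. So (a) for the smaller model implies (a) for the original one, by Fubini's theorem. If the span is $\{0\}$, then $\F=f=0$.

\subsection{The uniform bound}
For centered i.i.d.\ real random variables $V_i$ we have
\begin{equation}\label{e.four}
\E\Big(N^{-1/2}\sum_{i=1}^NV_i\Big)^4\le3(\E V_1^2)^2+N^{-1}\E V_1^4 .
\end{equation}
Write $\bx_i,g_i\in\R^K$ for the rows of $\bx,g$. Let $\la\cdot\ra_i$ denote the average over $u\in\R^K$ under the law of $\bx_i$ given $\cY_{q_*}$. For $(b,\delta)\in S^K\times S^K$ set
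\[
\varphi_i(b,\delta)=\log\big\la\exp\big(\sqrt{2t}\,u\T bg_i+2t\,u\T\delta\,\bx_i-t\,u\T\delta u\big)\big\ra_i,\qquad\cG=N^{-1/2}\sum_{i=1}^N(\varphi_i-\E\varphi_i).
\]
The $\varphi_i$ are i.i.d., and $\cG(0,0)=0$. By \eqref{e.X},
\begin{equation}\label{e.XG}
X(q)-X(q_*)=\sqrt N\,\cG\big(\sqrt q-\sqrt{q_*},\,q-q_*\big).
\end{equation}
For $q\in\cQ$, the argument of $\cG$ lies in a fixed ball $\mathcal B$ centered at the origin.

A derivative of $\varphi_i$ of order $j\ge1$ is a joint cumulant of $j$ functions of $u$, each bounded by $C\sqrt t(1+|g_i|)$. Hence, on $\mathcal B$, all derivatives of order $j\ge0$ are bounded by $C_j\sqrt t(1+|g_i|)^{j+1}$. By \eqref{e.four} and Fubini's theorem, $\E\|\cG\|^4_{W^{l,4}(\mathcal B)}\le C_lt^2$ for every $l$. The Sobolev embedding then gives
\begin{equation}\label{e.C2}
\E\|\cG\|_{C^2(\mathcal B)}^4\le Ct^2 .
\end{equation}
The summands of $X(q_*)$ have bounded variance, so $\E|X(q_*)|\le C\sqrt N$. With \eqref{e.XG} and \eqref{e.C2}, this yields $\E\sup_\cQ X_+\le C\sqrt N$. Theorem~\ref{t.fixed}(b) now follows from \eqref{e.crude} and \eqref{e.sum}. \qed

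\subsection{Three lemmas}
The proof of (b) lost a term of order $\sqrt N$ from the supremum of $X$, and a term of order $\log N$ from the mass of $\nu$. To prove (a) we must remove both. Let $\lambda=\lambda(h)$ be the least eigenvalue of $h$.

The first lemma says that $X$ is Lipschitz at $q_*$, even when $q_*$ is close to the boundary of $S^K_+$, where the square root is not Lipschitz.

\begin{lemma}\label{l.lip}
If $\lambda\ge N^{-1/2}$, there is a random variable $\Xi\ge0$ with $\E\,\Xi^4\le C$ such that
\[
|X(q)-X(q_*)|\le\Xi\sqrt{tN}\,|q-q_*|\qquad\text{for all }q\in\cQ .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: matrix inequalities.} Let $b=\sqrt q-\sqrt{q_*}$ and $\delta=q-q_*$. We claim that
\begin{equation}\label{e.mat}
|b|^2\le K|\delta|,\qquad|\sqrt{q_*}\,b|\le|\delta|,\qquad q_*\ge c\lambda I .
\end{equation}
We have $\delta=\sqrt{q_*}\,b+b\sqrt q$. If $bv=\beta v$ with $|v|=1$, then
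\[
|v\T\delta v|=|\beta|\,v\T(\sqrt{q_*}+\sqrt q)v\ge\beta^2 .
\]
This gives the first inequality.

If $\sqrt{q_*}\,v=\beta v$ and $\sqrt q\,v'=\beta'v'$, then
\[
v\T\sqrt{q_*}\,b\,v'=\beta(\beta'-\beta)\,v\cdot v',\qquad v\T\delta v'=(\beta'+\beta)(\beta'-\beta)\,v\cdot v'.
\]
Summing the squares over the two eigenbases gives the second inequality.

Finally, $q_*\ge\Theta(\lambda I)$ by \eqref{e.fp} and \eqref{e.mono}. For a unit vector $v$, projecting $v\cdot\xi$ onto $v\cdot(\sqrt\lambda\,\xi+\zeta)$ in $L^2$ gives
\[
v\T\Theta(\lambda I)v\ge\frac{\lambda(v\T\Sigma v)^2}{1+\lambda\,v\T\Sigma v}\ge c\lambda .
\]

\emph{Step 2: Taylor expansion.} Let $\hat u_i=\la u\ra_i$. The derivative of $\cG(\cdot,0)$ at $0$ is $\sqrt{2t}\,\Lambda$, where $\Lambda$ is the linear form
\[
\Lambda(b)=N^{-1/2}\sum_{i=1}^N\big(\hat u_i\T bg_i-\E[\hat u_i\T bg_i]\big).
\]
Compare $\cG(b,\delta)$ with $\cG(b,0)$, and expand the latter to second order. By \eqref{e.mat},
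\[
|\cG(b,\delta)|\le\sqrt{2t}\,|\Lambda(b)|+C\|\cG\|_{C^2(\mathcal B)}|\delta| .
\]
Let $(b_j)$ be an orthonormal basis of $S^K$ for the Hilbert norm $b\mapsto|\sqrt{q_*}\,b|$. By \eqref{e.mat}, $|\Lambda(b)|\le|\delta|\,(\sum_j\Lambda(b_j)^2)^{1/2}$. In view of \eqref{e.XG} and \eqref{e.C2}, it remains to show that $\E\Lambda(b_j)^4\le C$.

\emph{Step 3: the linear term.} Regard $w=b_j\hat u_1$ as a function of $g_1$, with $\bx$ and $z$ fixed. Its Jacobian is $J=\sqrt{2t}\,b_j\mathsf C\sqrt{q_*}$, where $\mathsf C$ is the covariance matrix of $u$ under $\la\cdot\ra_1$. Two Gaussian integrations by parts give the usual identity
\[
\E(w\cdot g_1-\tr J)^2=\E|w|^2+\E\tr(J^2).
\]
The fixed point equation \eqref{e.fp} says that $\E\,\hat u_1\hat u_1\T=q_*$. Hence $\E|w|^2=|\sqrt{q_*}\,b_j|^2=1$. By cyclicity of the trace,
\[
\tr J=\sqrt{2t}\,\tr(\sqrt{q_*}\,b_j\mathsf C),\qquad\tr(J^2)=2t\,\tr\big((\sqrt{q_*}\,b_j\mathsf C)^2\big),
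\]
and both are bounded in absolute value by $C$. Thus $\E(w\cdot g_1)^2\le C$.

For the fourth moment, \eqref{e.mat} gives $|b_j|\le C\lambda^{-1/2}$, so $\E(w\cdot g_1)^4\le C\lambda^{-2}\le CN$. Now \eqref{e.four} yields $\E\Lambda(b_j)^4\le C$.
\end{proof}

The second lemma uses the fact that the observation $Y'$ determines the orthogonal factor of $m$.

\begin{lemma}\label{l.rot}
If $\lambda>0$, then $\mathcal J=\int e^{-\sqrt{tN}|q_m-q_*|}\,r(m)\,\nu(dm)$ satisfies
\[
\E\log\mathcal J\le C(1+|\log\lambda|).
\]
\end{lemma}

\begin{proof}
Define
\[
T_q(y,y')=N^{-1/2}\big((y')\T y\sqrt q-N\sqrt{2t}\,\sqrt h\,\Sigma q\big),
\]
\[
\tau=N^{-1/2}\big(|(Y')\T\bx-N\sqrt h\,\Sigma|+|(Y')\T g|\big).
\]
The two matrices in $\tau$ are sums of $N$ centered i.i.d.\ matrices with bounded moments of every order. So each moment of $\tau$ is bounded uniformly in $N$ and $h$. For $q\in\cQ$ and $\|a\|\le\sqrt B$, expanding the product gives
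\begin{equation}\label{e.T}
\Big|T_q\big(\sqrt{2t}\,\bx a+g,\,Y'\big)-\sqrt{2tN}\,\sqrt h\,\Sigma\,(a\sqrt q-q)\Big|\le C_0\tau .
\end{equation}
Taking $a=\sqrt q$ shows that $|T_q(\cY_q)|\le C_0\tau$. For $a=a_m$ and $q=q_m$, the deterministic term in \eqref{e.T} is
\[
d_m=\sqrt{2tN}\,\sqrt h\,\Sigma\,(m-q_m),\qquad\text{and}\qquad|d_m|\ge c\sqrt{tN\lambda}\,|m-q_m| .
\]
Let $n=K^2+1$. We use \eqref{e.lr}, then \eqref{e.T} with the inequality $1+|d|\le(1+|T|)(1+|T-d|)$:
\begin{align*}
\E\big[r(m)(1+C_0\tau)^{-n}\big]&\le\E\big[r(m)(1+|T_{q_m}(\cY_{q_m})|)^{-n}\big]=\int(1+|T_{q_m}|)^{-n}\,d\P_{a_m}\\
&\le(1+|d_m|)^{-n}\,\E(1+C_0\tau)^n .
\end{align*}
Now $e^{-s}\le C(1+s)^{-n}$ for $s\ge0$, $\lambda\le M$, and $|m-q_*|\le|m-q_m|+|q_m-q_*|$. Hence
\[
\E\big[(1+C_0\tau)^{-n}\mathcal J\big]\le C\int_{\R^{K\times K}}\frac{(tN)^{K^2/2}\,dm}{\big(1+\sqrt{tN\lambda}\,|m-q_*|\big)^n}\le C\lambda^{-K^2/2}.
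\]
By Jensen's inequality, $\E\log\mathcal J\le n\,\E\log(1+C_0\tau)+\log(C\lambda^{-K^2/2})$.
\end{proof}

The third lemma measures how much a Lipschitz perturbation can raise the maximum of $\Gamma$. For $\ep>0$ let
\[
\omega(h,\ep)=\sup_{q\in\cQ}\big\{\Gamma(q)-f(t,h)+\ep\sqrt t\,|q-q_*|\big\}.
\]
This quantity is nonnegative and nondecreasing in $\ep$.

\begin{lemma}\label{l.omega}
For every $\ep>0$ there is a continuous function $\Omega_\ep$ on $\cH_M$ such that $\omega(h,\ep)\le\Omega_\ep(h)$ for every choice of $q_*$, and
\[
\int_{\cH_M}\Omega_\ep(h)\,dh\le C\ep^2 .
\]
\end{lemma}

\begin{proof}
Let $L=M+2MB\sqrt K$. For all $h\in S^K$ define
\[
\Phi(h)=\max_{S\in S^K_+,\ |S|\le L}\Big\{\psi(S)-\frac{|S|^2}{8t}+\frac{S\cdot h}{4t}\Big\}.
\]
This function is convex and $L/(4t)$-Lipschitz.

Let $h\in\cH_M$. Given $S\in S^K_+$, the matrix $q=(S-h)_+/(2t)$ satisfies $S\le h+2tq$ and $2t|q|\le|S-h|$. So $\psi(S)-|S-h|^2/(8t)\le f(t,h)$, with equality at $S_*=h+2tq_*$. Therefore $\Phi(h)=f(t,h)+|h|^2/(8t)$.

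For $e\in S^K$ and $q\in\cQ$, testing $\Phi(h+e)$ with $S=h+2tq$ gives
\[
E(e):=\Phi(h+e)-\Phi(h)-\frac{S_*\cdot e}{4t}\ge\Gamma(q)-f(t,h)+\frac12(q-q_*)\cdot e .
\]
Thus the convex function $E$ is nonnegative, and $\omega(h,\ep)\le\sup\{E(e):|e|\le2\ep\sqrt t\}$.

Let $e_1,\dots,e_d$ be an orthonormal basis of $S^K$, and let $\eta=2\ep\sqrt{td}$. The ball of radius $2\ep\sqrt t$ lies in the convex hull of the points $\pm\eta e_j$. Hence $\omega(h,\ep)$ is at most
\[
\sum_j\big(E(\eta e_j)+E(-\eta e_j)\big)=\sum_j\big(\Phi(h+\eta e_j)+\Phi(h-\eta e_j)-2\Phi(h)\big)=:\Omega_\ep(h).
\]
If $\phi:\R\to\R$ is convex and $\ell$-Lipschitz, the measure $\phi''$ has mass at most $2\ell$. Therefore
\[
\int_\R\big(\phi(s+\eta)+\phi(s-\eta)-2\phi(s)\big)\,ds=\iint(\eta-|s-s'|)_+\,\phi''(ds')\,ds\le2\ell\eta^2 .
\]
Apply this on each line parallel to $e_j$ that meets $\cH_M$. It gives $\int_{\cH_M}\Omega_\ep\le C\eta^2/t\le C\ep^2$.
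\end{proof}

\subsection{Proof of Theorem~\ref{t.fixed}(a)}
Suppose that $\lambda(h)\ge N^{-1/2}$. By Lemma~\ref{l.lip}, for all $q\in\cQ$,
\[
N\Gamma(q)+X(q)\le Nf(t,h)+X(q_*)+N\omega\Big(h,\frac{1+\Xi}{\sqrt N}\Big)-\sqrt{tN}\,|q-q_*| .
\]
Insert this in \eqref{e.main}. Since $\E X(q_*)=0$, Lemma~\ref{l.rot} gives
\[
(\F-f)(t,h)\le\frac{C(1+|\log\lambda|)}N+\E\,\omega\Big(h,\frac{1+\Xi}{\sqrt N}\Big).
\]
Split the expectation over the events $\{2^{j-1}<1+\Xi\le2^j\}$, $j\ge0$. They have probability at most $C2^{-4j}$, so
\begin{equation}\label{e.local}
(\F-f)(t,h)\le\frac{C(1+|\log\lambda|)}N+C\sum_{j\ge0}2^{-4j}\,\Omega_{2^j/\sqrt N}(h).
\end{equation}
Since $\lambda(h+sI)=\lambda(h)+s$, integration along lines parallel to $I$ shows that $\{h\in\cH_M:\lambda(h)<s\}$ has measure at most $Cs$. In particular $|\log\lambda|$ is integrable on $\cH_M$. By Lemma~\ref{l.omega}, the right side of \eqref{e.local} has integral at most
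\[
\frac CN+\frac CN\sum_{j\ge0}2^{-2j}\le\frac {C'}N .
\]
The remaining set $\{\lambda<N^{-1/2}\}$ has measure at most $CN^{-1/2}$. On it, $\F-f\le CN^{-1/2}$ by part (b), so it also contributes at most $C/N$. \qed

\section{Lower bounds}

\subsection{Theorem~\ref{t.fixed}(c) and the lower bound in \eqref{e.growing}}
We prove in both settings, for all $K$ and $N$, that
\begin{equation}\label{e.lower}
(\F-f)(t,h)\ge\frac{ct\,(\Var\xi)^2}N .
\end{equation}
This gives both claims, since $\Var\xi=K\rho$ in (G). We bound the integrand in \eqref{e.sum} from below. Note that $\|h_s\|\le M+2MD^2$, by \eqref{e.fp}.

Let $\tilde x=x-\la x\ra$. The difference between $x\T x'-Nq_*$ and $\tilde x\T\tilde x'$ is a function of $x$ plus a function of $x'$. It is therefore orthogonal to $\tilde x\T\tilde x'$ under $\la\cdot\ra$. Hence
\[
\la|x\T x'-Nq_*|^2\ra\ge\la|\tilde x\T\tilde x'|^2\ra=|\la\tilde x\tilde x\T\ra|^2\ge\frac1N\la|\tilde x|^2\ra^2 .
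\]
The last step compares the Frobenius norm and the trace of an $N\times N$ matrix. By the Nishimori identity and Jensen's inequality,
\begin{equation}\label{e.var}
\E\la|R-q_*|^2\ra\ge N^{-3}\big(\E|\bx-\la x\ra|^2\big)^2 .
\end{equation}

We next bound this mean-square error. Suppose a bounded random vector $V$ is observed through $y=\phi(V)+\zeta$, where $|\phi(v)-\phi(v')|^2\le L$ on the support of $V$. Let $\gamma_v$ be the density of $y$ given $V=v$, and let $\gamma$ be the density of $y$. By Cauchy--Schwarz,
\[
\int\frac{\gamma_v\gamma_{v'}}\gamma\ge\Big(\int\sqrt{\gamma_v\gamma_{v'}}\Big)^2=e^{-|\phi(v)-\phi(v')|^2/4}\ge e^{-L/4}.
\]
With $V'$ an independent copy of $V$, Bayes' formula gives
\begin{equation}\label{e.mmse}
\E\big|V-\E[V\mid y]\big|^2=\frac12\E\Big[|V-V'|^2\int\frac{\gamma_V\gamma_{V'}}\gamma\Big]\ge e^{-L/4}\Var V .
\end{equation}

Let $V$ be one row of $\bx$ in (F), or one entry of $\bx$ in (G). Reveal the rest of $\bx$, which can only reduce the error in estimating $V$. Changing $V$ changes at most $2N$ entries of $\bx\,\bx\T$, each by at most $2D^2$. It changes $\bx\sqrt{h_s}$ by at most $2D\|h_s\|^{1/2}$ in norm. So \eqref{e.mmse} applies with $L=8MD^4+4D^2\|h_s\|\le C$. Summing over rows or entries gives $\E|\bx-\la x\ra|^2\ge cN\Var\xi$. With \eqref{e.var} and \eqref{e.sum}, this proves \eqref{e.lower} and completes the proof of Theorem~\ref{t.growing}. \qed

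\subsection{Theorem~\ref{t.fixed}(d)}
Fix $h$ and drop it from the notation. By \eqref{e.der},
\[
2\,\partial_t\F=\sup_\theta\E\Big[\frac2N\,\theta(Y,Y')\cdot\bx\,\bx\T-|\theta(Y,Y')|^2\Big],
\]
where the supremum is over measurable $\theta$ with $|\theta|\le D^2$. The integrand is bounded by $3D^4$. The laws of $(\bx,Y,Y')$ at parameters $s$ and $s'$ are within total variation distance $D^2\sqrt N\,|\sqrt s-\sqrt{s'}|$, because this quantity bounds the shift in the conditional mean of $Y$. So $\partial_t\F$ is $C\sqrt N$-Lipschitz on $[t/2,2t]$, where $C$ now depends on $t$.

By data processing, $\partial_t\F$ is nondecreasing. Thus $\F$ is convex in $t$, and so is its limit $f$. If the derivative of $f$ jumps by $J>0$ at $t$, then for $0<\ep\le t/2$,
\begin{align*}
2\F(t)&\ge\F(t+\ep)+\F(t-\ep)-C\sqrt N\ep^2\\
&\ge f(t+\ep)+f(t-\ep)-C\sqrt N\ep^2\ \ge\ 2f(t)+J\ep-C\sqrt N\ep^2 .
\end{align*}
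Taking $\ep=J/(2C\sqrt N)$ gives $(\F-f)(t)\ge J^2/(8C\sqrt N)$ for large $N$.

It remains to check the example. Let $K=1$ and $h=0$, and let $P$ be centered and finitely supported, with variance $1$ and entropy $\mathsf H\in(0,1/4)$. Since $\psi(s)=s/2-I(\xi;\sqrt s\,\xi+\zeta)$, we have
\[
s/2-\mathsf H\le\psi(s)\le s/2 .
\]
As $s\to0$, Taylor's formula gives $\hat\xi=\sqrt s\,\zeta+O(s(1+\zeta^2))$, and hence $\psi(s)\sim s^2/4$.

The function $\chi(s)=s^2/(8\psi(s))$ is therefore positive and continuous on $(0,\infty)$. It tends to $1/2$ at $0$ and to $\infty$ at $\infty$, and $\chi(4\mathsf H)\le2\mathsf H<1/2$. So it attains its minimum $t_c>0$ at some $s_c>0$. Now
\[
f(t)=\sup_{s>0}\frac{s^2}8\Big(\frac1{\chi(s)}-\frac1t\Big).
\]
This vanishes for $t\le t_c$, and is at least $\frac{s_c^2}8\big(\frac1{t_c}-\frac1t\big)$ for $t>t_c$. Hence $f$ is not differentiable at $t_c$. \qed

\begin{thebibliography}{99}

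\bibitem{ASS} M.~Aizenman, R.~Sims and S.~L.~Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} 68 (2003), 214403.

\bibitem{BKR} J.~Barbier, J.~Ko and A.~A.~Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. \emph{Math. Stat. Learn.} 9 (2026), 1--68. arXiv:2403.07189.

\bibitem{CX} H.-B.~Chen and J.~Xia. Hamilton--Jacobi equations for inference of matrix tensor products. arXiv:2009.01678.

\bibitem{EK} A.~El Alaoui and F.~Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. \emph{IEEE ISIT} (2018), 1874--1878. arXiv:1801.01593.

\bibitem{EKJ} A.~El Alaoui, F.~Krzakala and M.~I.~Jordan. Finite size corrections and likelihood ratio fluctuations in the spiked Wigner model. arXiv:1710.02903.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51 (2005), 1261--1282.

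\bibitem{HK} J.~Husson and J.~Ko. Spherical integrals of sublinear rank. arXiv:2208.03642.

\bibitem{Kah} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. arXiv:1603.08447.

\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173 (2019), 859--929.

\bibitem{MR} R.~H.~Morsi and A.~A.~Rahman. Equivalence of fixed-rank and rank-one even-order symmetric tensor factorization. arXiv:2609.06971.

\bibitem{Mou} J.-C.~Mourrat. Hamilton--Jacobi equations for finite-rank matrix inference. \emph{Ann. Appl. Probab.} 30 (2020), 2234--2260. We refer to the arXiv version of April 2019.

\bibitem{PBM} F.~Pourkamali, J.~Barbier and N.~Macris. Matrix inference in growing rank regimes. arXiv:2306.01412.

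\bibitem{Ree} G.~Reeves. Information-theoretic limits for the matrix tensor product. \emph{IEEE J. Sel. Areas Inf. Theory} 1 (2020), 777--798. arXiv:2005.11273.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}, first edition. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
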